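\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[A short proof of docility]{A short proof of docility for strongly geometrically finite entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
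Alhamed, Rempe and Sixsmith showed that every strongly geometrically finite transcendental entire function is docile: on its Julia set, it is a natural quotient of a function of disjoint type. Their proof constructs an expanding metric by altering an orbifold metric near the parabolic cycles.

We give a short proof of the full theorem by a compactness argument. It needs no orbifolds, no metric adapted to the dynamics, and no estimates on derivatives near parabolic points. The main tools are the theorems of Koebe and Montel.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be an entire function. Its \emph{Fatou set} $F(f)$ is the largest open set on which the iterates $f^n$ are normal, its \emph{Julia set} is $J(f)=\C\setminus F(f)$, and its \emph{escaping set} $I(f)$ is the set where $f^n\to\infty$. For a polynomial of degree $d\geq 2$ whose Julia set is connected and locally connected, the external rays land uniformly, and exhibit $f|_{J(f)}$ as a quotient of $z\mapsto z^d$ on the circle. By work of Douady and Hubbard \cite{DH}, this applies to every geometrically finite polynomial with connected Julia set; see \cite{TY} for rational maps.

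From now on $f$ is transcendental. We write $S(f)$ for the closure of the set of its critical and finite asymptotic values, and $P(f)$ for the \emph{postsingular set}, the closure of $\bigcup_{n\geq0} f^n(S(f))$. The model $z^d$ is now replaced by a function $g$ of \emph{disjoint type}, meaning that $F(g)$ is connected and $P(g)$ is a compact subset of $F(g)$. If $P(f)$ is bounded, then $g(z)=f(\lambda z)$ is such a function for small $\lambda>0$. Iterating forward by $g$ and pulling back by $f$ gives maps $\theta^n$ on $J(g)$, whose definition we recall in Section~\ref{sec:docile}. Their pointwise limit on $I(g)$ is known as the \emph{natural bijection} $\theta\colon I(g)\to I(f)$; see \cite{Rem,BeR} and \cite[Section~2]{ARS}. The following notion is due to Alhamed, Rempe and Sixsmith \cite{ARS}.

\begin{defn}[Docile functions]
A transcendental entire function $f$ with bounded postsingular set is \emph{docile} if the natural bijection is the restriction of a continuous map $J(g)\cup\{\infty\}\to J(f)\cup\{\infty\}$.
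\end{defn}

Following Mihaljevi\'c \cite{MB10}, we call $f$ \emph{geometrically finite} if $S(f)\cap F(f)$ is compact and $P(f)\cap J(f)$ is finite. It is \emph{strongly geometrically finite} if it also has \emph{bounded criticality} on $J(f)$: no finite asymptotic value lies in $J(f)$, and the local degrees of $f$ at points of $J(f)$ have a common bound. Docility was proved for hyperbolic functions by Rempe \cite[Section~5]{Rem}, and for strongly geometrically finite functions without parabolic cycles by Mihaljevi\'c \cite{MB12}. Our aim is a simple proof of the general case, which is the main theorem of \cite{ARS}.

\begin{thm}[Alhamed, Rempe and Sixsmith]\label{thm:main}
Every strongly geometrically finite transcendental entire function is docile.
\end{thm}

We also recover the more explicit form of the result, \cite[Corollary~1.4]{ARS}.

\begin{cor}[The semiconjugacy]\label{cor:main}
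Let $f$ be strongly geometrically finite, and let $g(z)=f(\lambda z)$, $\lambda\neq0$, be of disjoint type. Then there is a continuous map $\theta$ of $J(g)$ onto $J(f)$ such that
\begin{enumerate}[(a)]
\item $f\circ\theta=\theta\circ g$;\label{c:a}
\item $\theta(z)\to\infty$ as $z\to\infty$;\label{c:b}
\item $\theta^{-1}(I(f))=I(g)$, and $\theta$ maps $I(g)$ homeomorphically onto $I(f)$;\label{c:c}
\item $\theta$ maps each component of $J(g)$ homeomorphically onto its image.\label{c:d}
\end{enumerate}
\end{cor}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one; compare the survey \cite[Section~8.8]{BR}. Like the proofs in \cite{Rem,MB12}, it bounds the distances between $\theta^n$ and $\theta^{n+1}$ by a summable sequence. This requires an orbifold whose metric is uniformly expanded near infinity, a modification of that metric near the parabolic points, estimates in Fatou coordinates for an iterate of $f$, and a decomposition of orbits into blocks \cite[Sections~3--8]{ARS}.

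We do not sum a series. For each $z\in J(g)$, the points $\theta^n(z)$ lie on a curve $\gamma_z$, and $f$ maps $\gamma_z(t+1)$ to $\gamma_{g(z)}(t)$. Suppose that, after a late time $n$, some of these curves still leave a small ball around their position at time $n$, and consider one that is \emph{first to leave}. The forward images of this piece of curve are earlier pieces of other curves, which have not left yet. So we have a connected set of definite size with many small forward images. Far from the origin, one application of $f$ shows that this is impossible. In a bounded region, we get a contradiction from univalent pullbacks at a limit point of these sets. There are uncountably many limit points, so we can choose one whose orbit never lands on a parabolic or postsingular point. The argument gives no rate of convergence, and we do not reprove the expansion estimate of \cite{ARS}, which has further applications there.

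Several ingredients are borrowed. The curves $\gamma_z$ are those of \cite{Rem,MB12,ARS}. The shrinking of univalent pullbacks goes back to Fatou; see \cite{TY,BM} for related shrinking lemmas, and \cite[Section~2]{BL} for the shrinking of pieces of polynomial rays. That all but countably many points of the Julia set admit such pullbacks is familiar for geometrically finite rational maps \cite{McM}. Obtaining a continuum with small images as a limit of extremal sets is a standard device for expansive homeomorphisms \cite{Mane,Kato}. Our contribution is the first-exit argument of Section~\ref{sec:proof}, which shows that these qualitative facts suffice.

\subsection*{Structure}
Section~\ref{sec:docile} introduces the curves $\gamma_z$, and Section~\ref{sec:dynamics} contains three lemmas on geometrically finite maps. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:properties}, which is not needed for the theorem, we deduce Corollary~\ref{cor:main}. We use no result of \cite{ARS} or \cite{MB12}; in particular, the existence and bijectivity of the limit $\theta$ on $I(g)$ are proved along the way.

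\subsection*{Notation and background}
Euclidean discs are denoted by $B(a,r)$, Euclidean distance by $\dist$, and the unit disc by $\D$. We use Koebe's one-quarter and growth theorems in the following form. If $\phi\colon\D\to\C$ is univalent and omits the value $a$, then
\begin{equation}\label{eq:koebe}
(1-|u|)\,|\phi'(u)|\leq 4|\phi(u)-a|
\quad\text{and}\quad
|\phi(u)-\phi(0)|<2|\phi'(0)|,\quad\text{for } |u|<\tfrac12.
\end{equation}
If $S(f)\subset B(0,r)$, then the components of $f^{-1}(\{|w|>r\})$ are simply connected, and
\begin{equation}\label{eq:EL}
\left|\frac{vf'(v)}{f(v)}\right|\to\infty\quad\text{as } |f(v)|\to\infty .
\end{equation}
This consequence of the one-quarter theorem is due to Eremenko and Lyubich \cite[Section~2, Lemma~1]{EL}. Finally, $P(f)$ always has at least two points \cite[Lemma~2.1]{MB10}, and every iterate of $f$ is a covering map over $\C\setminus P(f)$.

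\section{Docile functions}\label{sec:docile}
Suppose that $P:=P(f)$ is bounded. As in \cite[Section~2]{ARS}, fix any $L>K>0$ with
\[ P\subset B(0,K)\quad\text{and}\quad f(\overline{B(0,K)})\subset B(0,L), \]
and set $\lambda:=K/L$ and $g(z):=f(\lambda z)$. Then $g$ maps $\overline{B(0,L)}$ into $B(0,L)\supset S(g)$. Hence $g$ is of disjoint type, and $|z|>L$ on $J(g)$.

For $z\in J(g)$, define a curve $\gamma_z\colon[0,\infty)\to\C\setminus P$ by
\begin{equation}\label{eq:gamma}
\gamma_z(t)=(1-(1-\lambda)t)z\quad (0\leq t\leq1),\qquad
f(\gamma_z(t+1))=\gamma_{g(z)}(t)\quad (t\geq0).
\end{equation}
The initial segments lie in $\{|w|>K\}$, and $f(\gamma_z(1))=g(z)=\gamma_{g(z)}(0)$. Since $f$ is a covering over $\C\setminus P$ and $f(P)\subset P$, successive lifting determines the curves uniquely. By homotopy lifting, $\gamma_z(t)$ is continuous in $(z,t)$. The maps mentioned in the introduction are
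\[ \theta^n\colon J(g)\to\C;\qquad \theta^n(z):=\gamma_z(n). \]

We measure these curves in the metric
\[ \sigma:=\frac{|dw|}{|w|+K}, \]
which is complete on $\C$ and comparable to the cylindrical metric near infinity. Distances, open balls and diameters with respect to $\sigma$ are written $d_\sigma$, $B_\sigma$ and $\diam_\sigma$. A curve of Euclidean length $\ell$ starting at $w$ has $\sigma$-length at least $\log(1+\ell/(|w|+K))$, so
\begin{equation}\label{eq:balls}
B_\sigma(w,r)\subset B\bigl(w,2r(|w|+K)\bigr),\quad\text{for } 0<r\leq1.
\end{equation}

The sets $P_k:=f^{-k}(P)$ increase with $k$. Since $P$ has at least two points, Montel's theorem shows that
\begin{equation}\label{eq:montel}
\dist(y,P_k)\to0\quad\text{as } k\to\infty,\quad\text{for } y\in J(f).
\end{equation}
Suppose that $y\notin P_k$, let $w=f^k(y)$, and let $\phi$ be the branch of $f^{-k}$ on $B(w,\dist(w,P))$ that takes $w$ to $y$. Then $\phi$ omits $P_k$, so \eqref{eq:koebe} gives
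\begin{align}
|\phi'(w)|\cdot\dist(w,P)&\leq4\dist(y,P_k)\qquad\text{and}\label{eq:branch1}\\
\phi\bigl(B(w,\tfrac12\dist(w,P))\bigr)&\subset B(y,8\dist(y,P_k)).\label{eq:branch2}
\end{align}

\begin{lem}[Speed of the curves]\label{lem:speed}
There is $C>0$ such that
\[ |\gamma_z'(t)|\leq C\dist(\gamma_z(t),P_k) \]
for all $z\in J(g)$, all $k\geq 0$ and all non-integer $t>k$. In particular, every $\gamma_z$ has $\sigma$-speed at most $C$.
\end{lem}
\begin{proof}
We may assume that $k<t<k+1$. Choose $c>0$ such that $\dist(w,P)\geq c|w|$ whenever $|w|\geq K$. The point $w=f^k(\gamma_z(t))=\gamma_{g^k(z)}(t-k)$ moves with Euclidean speed at most
\[ |g^k(z)|\leq |w|/\lambda\leq\dist(w,P)/(c\lambda). \]
So \eqref{eq:branch1} gives the first claim, with $C=4/(c\lambda)$. The second follows on taking $k=0$, as $\dist(v,P)\leq|v|+K$ for all $v\in\C$.
\end{proof}

\section{Dynamics of geometrically finite maps}\label{sec:dynamics}
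For the rest of the paper, $f$ is strongly geometrically finite. We need the following basic description, from \cite[Proposition~2.5 and the subsequent remark]{MB10}.

\begin{prop}[Fatou components and cycles]\label{prop:fatou}
The set $P(f)$ is bounded, $F(f)$ is a finite (possibly empty) union of attracting and parabolic basins, and all cycles in $J(f)$ are repelling or parabolic.
\end{prop}

So Section~\ref{sec:docile} applies, and we keep its notation. Each attracting or parabolic basin contains a singular value \cite[Theorem~7]{Ber}, and hence the corresponding cycle lies in $P$.

\begin{lem}[Late pieces of the curves]\label{lem:late}
Suppose that $z_n\in J(g)$, that $t_n\to\infty$, and that $\gamma_{z_n}(t_n)\to w\in\C$. Then $w\in J(f)$. Moreover, for each fixed $j\geq1$, we have $\gamma_{z_n}(t_n+s)\to w$ uniformly for $|s|\leq j$.
\end{lem}
\begin{proof}
If $w\in F(f)$, then all sufficiently high iterates map a fixed neighbourhood of $w$ close to a cycle in $P$, and hence into $B(0,K)$. This is impossible, because $|f^{\lfloor t_n\rfloor}(\gamma_{z_n}(t_n))|>K$ by \eqref{eq:gamma}.

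Let $k\geq0$ and $b\in P_k$. By Lemma~\ref{lem:speed}, the function $\log|\gamma_{z_n}(t)-b|$ is $C$-Lipschitz for $t>k$. Thus
\[ \limsup_{n\to\infty}\,\max_{|s|\leq j}|\gamma_{z_n}(t_n+s)-w|\leq(e^{Cj}+1)\,|w-b|. \]
By \eqref{eq:montel}, we can take $b$ arbitrarily close to $w$.
\end{proof}

\begin{lem}[Shrinking outside a countable set]\label{lem:shrink}
There are a countable set $Z$ and $\delta_0\in(0,1/4]$ with the following property. For every $y\in J(f)\setminus Z$ and every $\eps>0$, there is $j\geq1$ such that the component of $f^{-j}(B_\sigma(f^j(y),3\delta_0))$ containing $y$ has $\sigma$-diameter less than $\eps$.
\end{lem}
\begin{proof}
The set $Q:=P\cap J(f)$ is finite and forward invariant. Let $Z:=\bigcup_{k\geq0} f^{-k}(Q)$, and let $N$ be a union of small disjoint open discs, one around each point of $Q$.

If the discs are small enough, then an orbit in $J(f)$ that stays in $N$ must land in $Q$. Indeed, by continuity it follows the orbit of a point of $Q$, so it eventually stays close to a repelling or parabolic cycle. An orbit that stays close to a repelling cycle lands on it. By the Leau--Fatou flower theorem \cite[Section~10]{Mil}, an orbit that stays close to a parabolic cycle either lands on it or enters an attracting petal, and attracting petals lie in $F(f)$.

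The closed set $J(f)\setminus N$ is disjoint from the compact set $P$. So there is $\delta_0\in(0,1/4]$ such that $\dist(w,P)\geq12\delta_0(|w|+K)$ on this set. By \eqref{eq:balls},
\[ B_\sigma(w,3\delta_0)\subset B(w,\tfrac12\dist(w,P)),\quad\text{for } w\in J(f)\setminus N. \]
If $y\in J(f)\setminus Z$, then $f^j(y)\notin N$ for infinitely many $j$. For these $j$, the component in question lies in $B(y,8\dist(y,P_j))$ by \eqref{eq:branch2}. Now apply \eqref{eq:montel}.
\end{proof}

The next lemma concerns a single pullback. It is the only place where bounded criticality is used.

\begin{lem}[Preimages of small balls]\label{lem:onestep}
For all $\delta,R>0$, there is $\eps\in(0,\delta)$ with the following property. If $w\in J(f)$ and $|w|\leq R$, then every component of $f^{-1}(B_\sigma(w,2\eps))$ has $\sigma$-diameter less than $\delta$.
\end{lem}
\begin{proof}
By Lebesgue's covering lemma, it is enough to find, for each $w\in J(f)$, a disc around $w$ whose preimage components all have $\sigma$-diameter less than $\delta$. Since $S(f)\cap F(f)$ is compact and $S(f)\cap J(f)$ is finite, there is $\rho>0$ such that $B(w,\rho)\setminus\{w\}$ does not meet $S(f)$. We take $\rho$ so small that also $f(B(0,K))\not\subset B(w,\rho)$.

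Let $U$ be a component of $f^{-1}(B(w,\rho))$. As $w$ is not an asymptotic value, the classification of coverings of a punctured disc \cite[Theorem~5.10]{For} gives a conformal isomorphism $\phi\colon\D\to U$ with
\[ f(\phi(u))=w+\rho u^\nu. \]
Here $1\leq\nu\leq\nu_0$, where $\nu_0$ bounds the local degrees of $f$ on $J(f)$. By the choice of $\rho$, the map $\phi$ omits a point of $B(0,K)$. Hence $|\phi'(u)|\leq8(|\phi(u)|+K)$ for $|u|<1/2$, by \eqref{eq:koebe}. For $0<s<1/2$, it follows that
\[ U\cap f^{-1}(B(w,\rho s^{\nu_0}))\subset\phi(B(0,s))\quad\text{and}\quad\diam_\sigma\phi(B(0,s))\leq16s. \]
This bound is independent of $U$, and is less than $\delta$ for small $s$.
\end{proof}

\section{Docility}\label{sec:proof}
We now show that the curves $\gamma_z$ land uniformly.

\begin{prop}[Uniform landing]\label{prop:landing}
Let $0<\delta\leq\delta_0$. For all sufficiently large integers $n$,
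\[ d_\sigma(\gamma_z(t),\gamma_z(n))<\delta,\quad\text{for } z\in J(g)\text{ and } t\geq n. \]
\end{prop}
\begin{proof}
Set $\mu:=\delta/(C+1)$, with $C$ as in Lemma~\ref{lem:speed}. By \eqref{eq:EL} and the completeness of $\sigma$, there is $R\geq3K$ such that
\begin{equation}\label{eq:R}
|f'(v)|\,\frac{|v|+K}{|f(v)|+K}\geq\frac1\mu\quad\text{whenever } d_\sigma\bigl(f(v),\{|w|\geq R\}\bigr)\leq C+1.
\end{equation}
The left-hand side is the derivative of $f$ with respect to $\sigma$. Let $\eps<\delta$ be given by Lemma~\ref{lem:onestep}, and define
\[ \Delta(w):=\begin{cases}B_\sigma(w,\eps),&\text{if } |w|<R,\\ B_\sigma(w,\delta),&\text{if } |w|\geq R.\end{cases} \]
We claim that, for all large $n$, we have $\gamma_z([n,\infty))\subset\Delta(\gamma_z(n))$ for every $z\in J(g)$.

Suppose that this fails for infinitely many $n\geq1$, and consider only such $n$ from now on. Let $m_n\geq n$ be the \emph{largest} integer such that
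\begin{equation}\label{eq:first}
\gamma_z([n,m_n])\subset\Delta(\gamma_z(n)),\quad\text{for all } z\in J(g).
\end{equation}
By maximality, there is $z_n\in J(g)$ with
\begin{equation}\label{eq:exit}
E_n:=\gamma_{z_n}([n,m_n+1])\not\subset\Delta(x_n),\quad\text{where } x_n:=\gamma_{z_n}(n).
\end{equation}
For $1\leq j\leq n$, we have $f^j(E_n)=\gamma_{g^j(z_n)}([n-j,m_n+1-j])$. This parameter interval ends no later than $m_n$, so \eqref{eq:first} gives the key inclusion
\begin{equation}\label{eq:key}
f^j(E_n)\subset\gamma_{g^j(z_n)}([n-j,n])\cup\Delta\bigl(\gamma_{g^j(z_n)}(n)\bigr).
\end{equation}
Write $w_n:=\gamma_{g(z_n)}(n)$. After passing to a subsequence, one of the following three cases holds for all $n$. We pass to further subsequences as needed.

\smallskip\noindent\emph{Case A: $|x_n|<R$.}
We may assume that $x_n\to x\in\C$. Since the set $Z$ from Lemma~\ref{lem:shrink} is countable, there is $r\in(0,\eps)$ such that no point of $Z$ has $\sigma$-distance $r$ from $x$. By \eqref{eq:exit}, the connected set $E_n$ contains a point $y_n$ with $d_\sigma(x_n,y_n)=r$. We may assume that $y_n\to y$. Then $y\notin Z$, and $y\in J(f)$ by Lemma~\ref{lem:late}. So we can fix $j\geq1$ such that the component $V$ of $f^{-j}(B_\sigma(f^j(y),3\delta_0))$ containing $y$ satisfies $\diam_\sigma V<\eps$.

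The arc $\gamma_{g^j(z_n)}([n-j,n])$ starts at $f^j(x_n)$, which tends to $f^j(x)$. By Lemma~\ref{lem:late} this arc shrinks to a point, so $\diam_\sigma f^j(E_n)\leq2\delta+o(1)$ by \eqref{eq:key}. As $y_n\to y$, it follows that, for large $n$,
\[ f^j(E_n)\subset B_\sigma(f^j(y),3\delta_0)\quad\text{and}\quad y_n\in E_n\cap V. \]
Since $E_n$ is connected, $E_n\subset V$. Thus $\diam_\sigma E_n<\eps$, contradicting \eqref{eq:exit}.

\smallskip\noindent\emph{Case B: $|x_n|\geq R$ and $|w_n|<R$.}
We may assume that $w_n\to w$, where $|w|\leq R$. By Lemma~\ref{lem:late}, $w\in J(f)$ and the arcs $\gamma_{g(z_n)}([n-1,n])$ shrink to $w$. So \eqref{eq:key}, with $j=1$, shows that $f(E_n)\subset B_\sigma(w,2\eps)$ for large $n$. By the choice of $\eps$ we have $\diam_\sigma E_n<\delta$, contradicting \eqref{eq:exit}.

\smallskip\noindent\emph{Case C: $|x_n|\geq R$ and $|w_n|\geq R$.}
The curve $\gamma_{z_n}|_{[n,n+1]}$ is mapped by $f$ to a curve of $\sigma$-length at most $C$ that ends at $w_n$. By \eqref{eq:R}, its own $\sigma$-length is at most $\mu C$.

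The remaining part $\gamma_{z_n}([n+1,m_n+1])$ of $E_n$ is mapped into $B_\sigma(w_n,\delta)$, by \eqref{eq:first}. Since $\delta\leq1/4$ and $|w_n|\geq3K$, it follows from \eqref{eq:balls} that this ball lies in the disc $B(w_n,|w_n|-K)$, which does not meet $P$. Let $\phi$ be the branch of $f^{-1}$ on this disc that takes $w_n$ to $\gamma_{z_n}(n+1)$. By uniqueness of lifts and \eqref{eq:R},
\[ \gamma_{z_n}([n+1,m_n+1])\subset\phi(B_\sigma(w_n,\delta))\subset B_\sigma(\gamma_{z_n}(n+1),\mu\delta). \]
Hence $E_n\subset B_\sigma(x_n,\mu(C+\delta))\subset B_\sigma(x_n,\delta)$, which again contradicts \eqref{eq:exit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:landing}, the limit
\[ \theta(z):=\lim_{t\to\infty}\gamma_z(t)=\lim_{n\to\infty}\theta^n(z) \]
exists in $\C$, uniformly on $J(g)$ with respect to the complete metric $\sigma$. So $\theta$ is continuous, and it takes values in $J(f)$ by Lemma~\ref{lem:late}. Fix $n$ such that the proposition holds with $\delta=\delta_0$, and set $M:=Cn+\delta_0$. By Lemma~\ref{lem:speed},
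\begin{equation}\label{eq:M}
d_\sigma(\gamma_z(t),z)\leq M\quad\text{and}\quad d_\sigma(\theta(z),z)\leq M,\quad\text{for } z\in J(g)\text{ and } t\geq0.
\end{equation}
Thus $\theta(z)\to\infty$ as $z\to\infty$. Setting $\theta(\infty):=\infty$, we obtain a continuous map $J(g)\cup\{\infty\}\to J(f)\cup\{\infty\}$. On $I(g)$, it is by definition the natural bijection.
\end{proof}

\section{Properties of the semiconjugacy}\label{sec:properties}
For completeness we deduce Corollary~\ref{cor:main}. The arguments are of a standard kind; compare \cite[Section~5]{Rem} and \cite[Section~2]{ARS}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \cite[Theorem~3.1]{Rem}, any two disjoint-type functions of the form $f(\lambda z)$ are conjugate on their Julia sets by a homeomorphism of the plane. So we may assume that $g$ and $\theta$ are as above. Parts \ref{c:a} and \ref{c:b} follow from \eqref{eq:gamma} and \eqref{eq:M}. In particular $\theta$ is proper, and hence a closed map.

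\smallskip\noindent\emph{Surjectivity.}
Suppose that $f(v)=\theta(z)$. Since $f$ is a finite branched covering near $v$, a tail of $\gamma_z$ has a lift that tends to $v$. As $\gamma_z$ avoids $P$, this extends to a lift of the whole curve, starting at a point $\lambda z'$ with $g(z')=z$. The lift is then $t\mapsto\gamma_{z'}(t+1)$, so $v=\theta(z')$. Thus $\theta(J(g))$ is backward invariant. It is also closed and unbounded, so it contains $J(f)$ by Montel's theorem.

\smallskip\noindent\emph{Part \ref{c:c}.}
Neither $f$ nor $g$ has escaping points in its Fatou set, and $\theta^{-1}(I(f))=I(g)$ by \ref{c:a} and \eqref{eq:M}. Hence $\theta\colon I(g)\to I(f)$ is a closed continuous surjection. To see that it is injective, let $z,z'\in I(g)$ with $\theta(z)=\theta(z')$, and write $z_n:=g^n(z)$ and $z_n':=g^n(z')$. Let $\alpha_n$ be the path from $z_n$ to $z_n'$ formed by $\gamma_{z_n}$, the point $\theta(z_n)=\theta(z_n')$, and the reverse of $\gamma_{z_n'}$.

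Choose $W=\{|w|>R'\}$, with $R'>L$, such that the quotient in \eqref{eq:EL} is at least $4$ on $f^{-1}(W)$. Then $0\notin f^{-1}(W)$, and $f$ expands $\sigma$ by a factor of at least $2$ on this set. By \eqref{eq:M}, there is $n_0$ such that $\alpha_n\subset W$ for $n\geq n_0$. For these $n$, the restrictions of $\gamma_{z_n}$ and $\gamma_{z'_n}$ to $[k,k+1]$ have $\sigma$-length at most $2^{-k}C$. So the numbers $\ell_n:=\int_{\alpha_n}dw/w$ are bounded.

The two straight segments at the ends of $\alpha_n$ contribute $\log\lambda$ and $-\log\lambda$ to $\ell_n$, and the rest of $\alpha_n$ is a lift of $\alpha_{n+1}$ under $f$. In $W$, the path $\alpha_{n+1}$ is homotopic with fixed endpoints to $s\mapsto z_{n+1}\exp(s\ell_{n+1})$, $0\leq s\leq1$. Lifting the homotopy, we obtain $|\ell_n|\leq|\ell_{n+1}|/4$. Hence $\ell_{n_0}=0$, and $z_{n_0}=z'_{n_0}$.

Finally, suppose that $z_{n+1}=z'_{n+1}$ for some $n\geq0$. Then $\gamma_{z_n}(t+1)$ and $\gamma_{z'_n}(t+1)$ are lifts of the same curve, and have the same limit. The image $\theta(z_{n+1})$ of this limit escapes, so it is not in $P$. Therefore the lifts agree, and $z_n=z_n'$. By induction, $z=z'$.

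\smallskip\noindent\emph{Part \ref{c:d}.}
Let $X$ be a component of $J(g)$. As $\theta$ is closed, it is again enough to prove injectivity. Let $z,z'\in X$ with $\theta(z)=\theta(z')$, and define $z_n,z_n'$ as before. By \ref{c:c}, we may assume that $z\notin I(g)$. Since $d_\sigma(z_n,z_n')\leq2M$, there is a subsequence along which $z_n\to a$ and $z_n'\to a'$, with $a,a'\in J(g)$.

The open set $g^{-1}(\{|w|>L\})$ contains $J(g)$. Its component $T$ containing $a$ is simply connected and disjoint from $P(g)\subset\overline{B(0,L)}$. For large $n$ in the subsequence, the connected set $g^n(X)$ lies in $T$. Hence $a'\in T$, and one branch $\phi_n$ of $g^{-n}$ on $T$ takes $z_n$ to $z$ and $z_n'$ to $z'$. This branch omits $g^{-n}(B(0,L))$, whose distance from $z$ tends to zero by Montel's theorem. By Koebe's one-quarter and distortion theorems, $\phi_n'\to0$ locally uniformly in $T$. Therefore $z=z'$.
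\end{proof}

\end{document}
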